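\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Exact Determination of Attractor Symmetries from Locally
Normalized Cross Correlation Sums}

\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We modify the cross correlation method of Schneider and Grassberger by
normalizing the neighbor count of each point separately. We prove that the
resulting ratios tend almost surely to 1 for the symmetries of the attractor and
to 0 for all other elements of a finite equivariance group. This holds for every
ergodic hyperbolic SRB measure of a $C^2$ diffeomorphism or of a randomly sampled
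flow, in any dimension and with no assumption on mixing. Thus one fixed rule
finds the exact symmetry group from any sufficiently long typical orbit. We show
that neither the small scale limit of the original ratio nor detectives with a
preset cutoff achieve this, and that no continuous rule does if a vanishing
Lyapunov exponent is admitted for maps.
\end{abstract}

\section{Introduction}

The motion of a symmetric system need not share the symmetry of its equations.
For chaotic motion the question concerns long time statistics, and a finite piece
of orbit is hardly ever exactly symmetric. One must therefore tell a true
asymmetry from one that is caused by the finite observation time.

Let $f^t$ be a map or a flow on a manifold $M\subset\mathbb R^d$, and let $G$ be
a finite group of orthogonal transformations with
\be
  f^t(gx)=gf^t(x),\qquad g\in G .
\ee
If $\mu$ is an ergodic invariant measure, so is its image $g\mu$. This leaves two
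possibilities:
\begin{itemize}
\item (1) $g\mu=\mu$. These elements form the symmetry group $\Sigma$ of the
attractor.
\item (2) $g\mu$ and $\mu$ are mutually singular. Their supports may nevertheless
intersect \cite{ashwin}.
\end{itemize}
We observe $x_i=f^{t_i}(x)$ at times $0\le t_1<\dots<t_N<T$. We ask for a rule
which uses no information on the dynamics and which, with probability one,
returns $\Sigma$ for all large $T$. The following approaches are known.

(a) Detectives \cite{barany,gn,an} compare the time averages $\langle\phi\rangle$
and $\langle\phi\circ g\rangle$ of a suitable observable. Generically their limits
for $T\to\infty$ determine $\Sigma$. At finite $T$ one needs a cutoff below which
a difference counts as zero. As stressed in \cite{schenker}, the right cutoff
depends on the unknown dynamics.

(b) More recent methods measure a distance between the data and their image. This
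can be a transport distance, with a cutoff or within a Bayesian scheme (see
\cite{ghanem} and the work of Cisternas discussed there). It can also be a
Gaussian kernel distance, which is used in \cite{marti} to search for unknown
symmetries. Again one has to decide which distances are small.

(c) Formal tests exist for independent data \cite{diks,chiu}, and dependent
processes can be told apart consistently if bounds on their mixing rates are
known \cite{ryabko2}. For general ergodic processes, and even for $B$-processes,
this is impossible \cite{ryabko}. The closest positive result that we know is due
to Marton and Shields \cite{ms}. For a weak Bernoulli process with finite
alphabet and entropy $H$, the frequencies of words of length up to
$\log N/(H+\eta)$ converge almost surely in variational distance, whatever the
mixing rate. Their theorem does not treat flows, nor resolutions at which a
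typical point has only a few neighbors.

(d) Schneider and Grassberger \cite{sg} used the cross correlation sum of Kantz
\cite{kantz}. Their ratio is
\be
  r_g(\eps)=\frac{\#\{(i,j):\ |x_i-gx_j|<\eps,\ |t_i-t_j|\ge\theta\}}
                 {\#\{(i,j):\ |x_i-x_j|<\eps,\ |t_i-t_j|\ge\theta\}},
  \label{old}
\ee
where $\theta$ is a Theiler window \cite{theiler}. At small $\eps$ one hopes to see
$r_g\approx1$ in case 1 and $r_g\approx0$ in case 2, so that no delicate cutoff is
needed. They found this numerically for six coupled oscillators, apart from
ambiguities due to transients and intermittency, but gave no proof.

The weakness of eq.~(\ref{old}) is that a small fraction of the points can supply
nearly all close pairs. We remove it by giving every reference point the same
total weight. Let $w(u)=1$ for $u\le1$, $w(u)=2-u$ for $1\le u\le2$, and $w(u)=0$
for $u\ge2$. Put
\be
  w_{ij}(g)=w\big(|x_i-gx_j|/\eps\big),\qquad
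  n_i=\sum_{h\in G}\sum_{j=1}^N w_{ij}(h).
\ee
The term $j=i$ is included, so $n_i\ge1$. The locally normalized sums and their
ratios are
\be
  S_g(\eps)=\frac1N\sum_{i=1}^N\frac1{n_i}\sum_{j:\,|t_i-t_j|\ge\theta}w_{ij}(g),
  \qquad \rho_g(\eps)=\frac{S_g(\eps)}{S_1(\eps)} .   \label{new}
\ee
We also write $S=\sum_gS_g\le1$. These quantities need the same kind of neighbor
search as eq.~(\ref{old}). They are relatives of the nearest neighbor two-sample
statistics for independent data \cite{henze}.

We shall prove that $\rho_g$ obeys the expected zero-one law for every hyperbolic
SRB measure, uniformly over all small scales down to any inverse power of $T$ at
which neighbors are still found. To our knowledge, no rule was previously known
to find $\Sigma$ throughout this class.

\section{Systems and Sampling}

We take $M$ to be a smooth compact $G$-invariant submanifold of $\mathbb R^d$
without boundary. The dynamics is given by a $C^2$ diffeomorphism or by a $C^2$
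vector field. Bounded attractors of differential equations in $\mathbb R^n$ are
included: one cuts off the vector field outside a large ball and completes the
ball to a sphere in $\mathbb R^{n+1}$.

We assume that $\mu$ is an ergodic {\it hyperbolic SRB measure}. This means that
it has a positive Lyapunov exponent, that its conditional measures on unstable
manifolds are absolutely continuous, and that no exponent vanishes, except for
the single one along the direction of a flow. Examples are the natural measures
of chaotic Axiom A attractors, of H\'enon attractors at Benedicks--Carleson
parameters \cite{by}, and of the Lorenz attractor \cite{tucker}. The measure need
not be mixing, and its support may contain neutral equilibria. We denote by
$D\le d$ the upper box dimension of the support.

For maps we use all iterates, $t_i=i-1$, and put $\lambda=1$. For flows the $t_i$
form a Poisson process of rate $\lambda>0$, independent of $x$. Random sampling
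was already used in \cite{sg} to suppress resonances. In both cases
$N/T\to\lambda$. The Theiler window can be any function of $T$ with
\be
  (\log T)^2\le\theta=o(T).
\ee
For flows we choose the unit of time such that $f=f^1$ is ergodic. This excludes
only countably many choices \cite{ps1}, and the constant factors which it
introduces in $T$ and $\theta$ do not affect the estimates below.

We need three standard facts about the stable and unstable manifolds $W^s$ and
$W^u$ of $f$.

(P1) There is a measurable partition $\xi$ such that, for almost every $y$, the
element $\xi(y)$ lies in $W^u(y)$ and contains a neighborhood of $y$ in $W^u(y)$.
As $n\to\infty$, the partitions $f^{-n}\xi$ increase to the partition into points
(\cite{ls}; \cite{ly}, Lemma 3.1.1). We write $\mu_y$ for the conditional measure
on $\xi(y)$.

(P2) For almost every $y$, the measure $\mu_y$ has a continuous and strictly
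positive density on $\xi(y)$ with respect to the volume of $W^u(y)$ (\cite{ly},
Corollary 6.1.4).

(P3) Up to a null set, $M$ is an increasing union of compact Pesin sets. On each
of them the local stable and unstable manifolds are discs of uniform size which
vary continuously in the $C^1$ topology. Let $y_0$ lie in a Pesin set $\Lambda$, and
let $\Gamma_0$ be a disc through $y_0$, transversal to $W^s(y_0)$ and of
complementary dimension. Then sliding along stable manifolds maps the part of
$\Lambda\cap\Gamma_0$ near $y_0$ injectively into every disc $\Gamma$ which is
$C^1$ close to $\Gamma_0$. This map is absolutely continuous, with Jacobian bounded
away from $0$ and $\infty$ uniformly in $\Gamma$ (\cite{ps2}; \cite{bp}, chapters 7
and 8).

For a flow, the images $f^t\Lambda$ with $|t|\le1$ lie in one larger Pesin set,
since these $f^t$ commute with $f$ and have bounded derivatives.

\section{Results}

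\head{Theorem.}
{\it Let $\mu$ be an ergodic hyperbolic SRB measure. For $\mu$-almost every $x$ and
almost all sampling times, the following limits hold as $T\to\infty$, for all
$A>0$, all $0<a<1/D$, and all functions $\eps_T\to0$:
\begin{align}
  \sup_{\eps\ge T^{-A}}|S_{hgh'}(\eps)-S_g(\eps)|&\to0
     &&(g\in G;\ h,h'\in\Sigma), \label{t1}\\
  \sup_{\eps\le\eps_T}S_g(\eps)&\to0 &&(g\notin\Sigma), \label{t2}\\
  \inf_{\eps\ge T^{-a}}S(\eps)&\to1. \label{t3}
\end{align}
Consequently, for any scales $\eps_T\to0$, possibly chosen from the data, which
satisfy $\eps_T\ge T^{-A}$ and $\liminf S(\eps_T)>0$,
\be
  \rho_g(\eps_T)\to\begin{cases}1,&g\in\Sigma,\\ 0,&g\notin\Sigma.\end{cases}
  \label{law}
\ee
In particular, $\{g:\rho_g(T^{-1/(d+1)})>1/2\}=\Sigma$ for all large $T$.}

\medskip
Eq.~(\ref{law}) follows at once from eqs.~(\ref{t1}) and (\ref{t2}), since these give
$S=|\Sigma|S_1+o(1)$ at $\eps_T$. The condition on $S$ is automatic in the range of
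eq.~(\ref{t3}). At smaller scales, such as those with about one neighbor per point
which were used in \cite{sg}, $S$ can be monitored from the data.

The proof has three ingredients. The sums are insensitive to a small fraction of
bad points (Lemma 1). The future of the orbit forgets its past, up to a time
shift (Lemma 2). Therefore all but a small fraction of the orbit can be replaced
by {\it independent} stationary segments (Lemma 3). We begin with a covering
argument of a kind familiar from nonparametric regression \cite{stone,dw}.

\head{Lemma 1.}
{\it Take any points $x_1,\dots,x_N\in\mathbb R^d$ and any coefficients
$\Theta_{ij}\in[0,1]$. Put $U=\sum_{i,j}\Theta_{ij}w_{ij}(g)/n_i$ and
$\kappa=13^d|G|$. Deleting or inserting one point changes $U$ by at most
$2\kappa$. Moving every point by at most $\eta\eps$, or replacing $\eps$ by
$(1+\eta)\eps$, changes $U$ by at most $4\kappa N\eta$.}

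\head{Proof.}
If a set of diameter at most $\eps$ contains $l$ points, each of them has
$n_i\ge l$. Hence for every set $E$
\be
  \sum_{i:\,x_i\in E}1/n_i\le{\cal N}(E,\eps),   \label{cover}
\ee
where ${\cal N}(E,\eps)$ is the number of such sets needed to cover $E$. For a ball
of radius $3\eps$ this number is at most $13^d$.

Write $U=\sum_ip_i/n_i$ with $0\le p_i\le n_i$, and delete $x_j$. The term $i=j$ is
at most 1. For $i\ne j$ the old ratio is a convex combination of the new ratio
and of a number in $[0,1]$, the latter having weight $\sum_hw_{ij}(h)/n_i$. By
eq.~(\ref{cover}) these weights add up to at most $\kappa$. This proves the first
claim.

For the second we may assume $\eta\le1/2$, since $0\le U\le N$. Each $w_{ij}(h)$
changes by at most $2\eta$, and only if originally $|x_i-hx_j|\le3\eps$. The ratio
$p_i/n_i$ changes by at most $(|\Delta p_i|+|\Delta n_i|)/n_i$. Summing first over
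$i$ with eq.~(\ref{cover}), and then over $j$ and $h$, gives $4\kappa N\eta$.\eop

Write $y\sim z$ if there are a time $s$ and constants $C,\gamma>0$ such that
\be
  |f^ty-f^{t+s}z|\le Ce^{-\gamma t}\qquad\mbox{for all }t\ge0 .
\ee
This is a Borel equivalence relation. For finite measures, write $\nu\sim\nu'$ if
they are the marginals of a measure carried by the pairs $y\sim z$. By gluing
couplings, this too is an equivalence relation, and clearly $\nu\sim f^n\nu$. If
$\nu\sim\nu'$ and $\alpha\le\nu$, then multiplying the coupling by $d\alpha/d\nu$
gives a measure $\alpha'\le\nu'$ with $\alpha\sim\alpha'$. We call this
{\it restriction}.

The next lemma combines Hopf's argument with shift coupling \cite{at}. Couplings
of this general type are used in \cite{young} to obtain mixing rates. By allowing
a shift and asking for no rate, we need no further hypothesis.

\head{Lemma 2.}
{\it For all $y,y'$ in a set of full measure, $\mu_y\sim\mu_{y'}$.}

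\head{Proof.}
{\it Step 1.} We first find a set $B$ with $\mu(B)>0$ and a measure $\sigma$ of mass
$|\sigma|>0$ such that
\be
  \mbox{for each $y\in B$ there is $\alpha_y\le\mu_y$ with $\alpha_y\sim\sigma$.}
  \label{minor}
\ee
Let $W^u_r(y)$ be the unstable disc of radius $r$. By (P1) and (P2) there are a
Pesin set $\Lambda$ and $r>0$ for which
$B_0=\{y\in\Lambda:\ \mu_y\ge r\,\vol\mbox{ on }W^u_r(y)\}$ has positive measure.
Almost every $y_0\in B_0$ has two properties. Each neighborhood of $y_0$ in $M$
meets $B_0$ in positive $\mu$-measure. Each neighborhood of $y_0$ in $W^u(y_0)$
meets $B_0$ in positive $\mu_{y_0}$-measure, hence in positive leaf volume. Fix
such a $y_0$.

Put $\Gamma(y)=W^u_r(y)$ for maps and $\Gamma(y)=\bigcup_{|t|<r}f^tW^u_r(y)$ for
flows. We decrease $r$ if necessary, keeping $B_0$ fixed. By hyperbolicity,
$\Gamma(y_0)$ is then a disc as in (P3), and $\Gamma(y)$ is $C^1$ close to it for
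$y\in B_0$ near $y_0$. Let $B$ be the set of these $y$. Let $E$ be the intersection
of $B_0$ with a small neighborhood of $y_0$ in $W^u(y_0)$, thickened in the case of
a flow by a short time interval. It has positive volume in $\Gamma(y_0)$.

For $y\in B$, slide $E$ along stable manifolds into $\Gamma(y)$ and, for a flow, then
along orbits into $W^u_r(y)$. Each point is equivalent to its image. By (P3) the
image of $\vol|_E$ is at most $C$ times the volume on $W^u_r(y)$, with $C$
independent of $y$. Thus eq.~(\ref{minor}) holds with $\sigma=(r/C)\vol|_E$.

{\it Step 2.} Put $\xi_n(u)=f^{-n}\xi(f^nu)$. Almost all of these sets contain open
pieces of unstable leaves, so for each $n$ countably many of them carry $\mu_y$.
Hence, for almost every $y$ and $\mu_y$-almost every $u$, we have
$\mu_y(\xi_n(u))>0$ for all $n\ge0$, and $f^n$ maps $\mu_y(\,\cdot\,|\,\xi_n(u))$ to
$\mu_{f^nu}$. Moreover the $\xi_n$ generate all Borel sets modulo $\mu_y$, and by
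ergodicity $f^nu\in B$ infinitely often. Let $y$ and $y'$ have these properties.

We claim that any nonzero measures $\nu\le\mu_y$ and $\nu'\le\mu_{y'}$ have
nonzero equivalent parts. Choose $c>0$ such that $Y=\{d\nu/d\mu_y>c\}$ has positive
$\mu_y$-measure. By martingale convergence, $\mu_y(Y\,|\,\xi_n(u))\to1$ for almost
every $u\in Y$. So there are $u$ and $n$ with $v=f^nu\in B$ and
$\mu_v(f^nY)>1-|\sigma|/2$. The measure $\beta=\alpha_v|_{f^nY}$ has mass greater
than $|\sigma|/2$, and $f^{-n}\beta\le C\nu$ for some finite $C$. By restriction,
$f^{-n}\beta\sim\sigma_1$ for some $\sigma_1\le\sigma$.

In the same way $\nu'$ yields $\sigma_1'\le\sigma$ of mass greater than
$|\sigma|/2$. Then $\min(\sigma_1,\sigma_1')\ne0$. By restriction this minimum is
equivalent to a part of $C\nu$ and to a part of $C'\nu'$. Dividing by $\max(C,C')$
proves the claim.

{\it Step 3.} Starting from $\mu_y$ and $\mu_{y'}$, subtract equivalent parts
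repeatedly, each time taking at least half of the supremum of the possible
masses. These masses are summable. If the limiting remainders, which have equal
mass, were nonzero, Step 2 would give a pair of positive mass that was available
at every stage. This is impossible, so the subtracted parts add up to $\mu_y$ and
$\mu_{y'}$.\eop

We now cut the orbit into blocks. It suffices to do so for integer $T$, and to use
the blocks of $\lfloor T\rfloor$ otherwise. Put
\be
  L=\lceil(\log T)^{7/4}\rceil,\qquad \delta=e^{-L^{2/3}},\qquad
  m=\lfloor T/L\rfloor-1 .
\ee
For large $T$ we have $L\le\theta$, and $\delta$ decays faster than any power of
$T$. The mismatch of two segments of length $L$ is
$c_L(y,z)=\min_{|s|\le L}c_L(y,z,s)$, where
\be
  c_L(y,z,s)=\frac{|s|}L+\frac1L\int_0^L
     \min\big(1,\,|f^ty-f^{t+s}z|/\delta\big)\,dt .   \label{cost}
\ee
For maps, $s$ is an integer and the integral is a sum over $t=0,\dots,L-1$. The
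function $c_L(y,z)$ is continuous and at most 1. It is $O(L^{-1/3})$ for any fixed
pair $y\sim z$, and
\be
  c_L(y,z)\le c_L(y,u,0)+c_L(u,z).   \label{tri}
\ee
The construction below follows the pattern of Berbee's coupling \cite{berbee}.
The use of the ergodic theorem and of a favorable offset in place of a mixing
rate goes back to \cite{ms}.

\head{Lemma 3.}
{\it On an extension of the probability space $(M,\mu)$ there are, for each large
integer $T$ and each offset $k\in\{0,\dots,L-1\}$, mutually independent points
$z_0,\dots,z_{m-1}$ with law $\mu$, such that almost surely}
\be
  \min_k\ \frac1m\sum_{b=0}^{m-1}c_L(f^{k+bL}x,z_b)\to0 .   \label{close}
\ee

\head{Proof.}
Let $e_L(y)$ be the minimal mean of $c_L$ over all couplings of $\mu_y$ with $\mu$.
By Lemma 2 and dominated convergence, the corresponding minimum for $\mu_y$ and
$\mu_{y'}$ tends to zero as $L\to\infty$. The minimum is convex in the marginals
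(\cite{villani}, Theorem 4.8) and $\mu=\int\mu_{y'}\,d\mu(y')$. Hence $e_L\to0$ almost
everywhere. Since points of one unstable manifold approach each other
exponentially in the past, also
\be
  e'_L(y)=\int c_L(f^{-L}y,f^{-L}v,0)\,d\mu_y(v)\to0
\ee
almost everywhere.

Choose a minimizing coupling $\pi_y$ of $\mu_y$ with $\mu$, as a measurable function
of $\mu_y$ (\cite{villani}, Corollary 5.22). Disintegrate $\int\pi_y\,d\mu(y)$ as
$\mu(du)K(u,dz)$. Conditioning on $\xi(u)$ shows that $\pi_y=\mu_y(du)K(u,dz)$ for
almost every $y$.

Fix $T$ and $k$, and put $y_b=f^{k+bL}x$. Let ${\cal F}_b$ be the $\sigma$-algebra
generated by $\xi(y_b)$. It increases with $b$ by (P1), and the law of $y_b$ given
${\cal F}_b$ is $\mu_{y_b}$. Given $x$, and independently for all $T,k,b$, draw $u_b$
from $f^{-L}\mu_{y_{b+1}}$ and then $z_b$ from $K(u_b,\cdot)$.

The conditional law $Q_b$ of $(u_b,z_b)$ given $x$ is ${\cal F}_{b+1}$-measurable. Its
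first marginal is the law of $y_b$ given ${\cal F}_{b+1}$. Therefore
$\mathbb E[Q_b\,|\,{\cal F}_b]=\pi_{y_b}$. For bounded functions $\phi_l$ and a bounded
${\cal F}_b$-measurable $H$ we get
\begin{align*}
 \mathbb E\Big[H\prod_{l\le b}\phi_l(u_l,z_l)\Big]
 &=\mathbb E\Big[H\prod_{l\le b}Q_l(\phi_l)\Big]
  =\mathbb E\Big[H\,\pi_{y_b}(\phi_b)\prod_{l<b}Q_l(\phi_l)\Big]\\
 &=\mathbb E\Big[H\,\pi_{y_b}(\phi_b)\prod_{l<b}\phi_l(u_l,z_l)\Big].
\end{align*}
So $(u_b,z_b)$ has law $\pi_{y_b}$, given ${\cal F}_b$ and all earlier pairs. The second
marginal of this law is always $\mu$. Hence the $z_b$ are independent with law
$\mu$.

It also follows that $c_L(u_b,z_b)-e_L(y_b)$ are martingale differences. Given $x$,
the variables $c_L(y_b,u_b,0)-e_L'(y_{b+1})$ are independent and centered. Both
sequences are bounded by 1. By eq.~(\ref{tri}) and the Azuma--Hoeffding inequality,
\be
  \frac1m\sum_bc_L(y_b,z_b)\le\frac1m\sum_b\big[e_L(y_b)+e'_L(y_{b+1})\big]+2\eta
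\ee
except with probability $2e^{-m\eta^2/2}$. This is summable over $T$ and $k$ for
every $\eta>0$. Averaged over $k$, the first term on the right is at most
$(mL)^{-1}\sum_{n<T}(e_L+e_L')(f^nx)$. By the ergodic theorem its upper limit is at
most $\int\sup_{L\ge L_0}(e_L+e'_L)\,d\mu$ for every $L_0$. This integral tends to
zero as $L_0\to\infty$.\eop

\head{Proof of the theorem.}
We take the variables of Lemma 3 independent of the sampling times. For each $T$
and $k$ we build a surrogate data set. Let $s_b$ be the smallest shift attaining
the minimum in $c_L(y_b,z_b)$. If $t_i=k+bL+\tau$ with $0\le b<m$ and $0\le\tau<L$,
we say that $i$ belongs to block $b$ and put
\be
  \tilde x_i=f^{(\tau+s_b)\bmod L}(z_b).
\ee
A rotation modulo $L$ preserves the set $\{0,\dots,L-1\}$ as well as the law of a
Poisson process on $[0,L)$. Thus, given $x$ and all $z_b$, the rotated sampling
times have the same law as the original ones. It follows that the point
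configurations $Z_b=\{\tilde x_i: i\mbox{ in block }b\}$ are independent and
identically distributed. By equivariance, $hZ_b$ has the same law as $Z_b$ for
$h\in\Sigma$.

We replace $Z_b$ by the empty set if it has more than $2\lambda L$ points. This
preserves the properties just stated. It has probability at most
$e^{-\lambda L/3}$, which is summable over $T$, $k$ and $b$. Almost surely it
therefore does not occur for large $T$.

{\it The surrogate is close to the data.} By eq.~(\ref{cost}), the set of
$\tau\in[0,L)$ with $\tau+s_b\notin[0,L)$ or $|f^\tau y_b-f^{\tau+s_b}z_b|\ge\delta$
has measure at most $Lc_L(y_b,z_b)$. For flows, the total number of sampling times
in these sets is conditionally Poisson with mean at most $\lambda T$. It exceeds
its mean by $\eta T$ only with probability exponentially small in $T$. Only $o(T)$
sampling times lie outside the blocks. For the best offset in eq.~(\ref{close}) we
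thus have, almost surely,
\be
  |x_i-\tilde x_i|<\delta\quad\mbox{for all but $o(T)$ indices }i.   \label{most}
\ee

{\it Concentration.} For $1\le q\le m$ let
\be
  V_g^q(\eps)=\frac1{\lambda T}\sum_{|b-b'|\ge q}\
     \sum_{i\ {\rm in}\ b}\ \sum_{j\ {\rm in}\ b'}\frac{\tilde w_{ij}(g)}{\tilde n_i},
\ee
where tildes refer to the whole surrogate set. By Lemma 1, replacing one block
changes $V_g^q$ by at most $8\kappa L/T$. The bounded difference inequality
\cite{mcd} gives
\be
  {\rm Prob}\big(|V_g^q-\mathbb EV_g^q|>\eta\big)
     \le2\exp\Big(-\frac{\eta^2T}{32\kappa^2L}\Big).
\ee
We apply this to all $k$ and $q$, and to the $O(T\log T)$ scales $T^{-A}(1+1/T)^n$
needed to reach the diameter of $M$, beyond which nothing depends on $\eps$.
Between neighboring scales, $V_g^q$ and its mean vary by $O(1/T)$, again by Lemma
1. By the Borel--Cantelli lemma, $V_g^q-\mathbb EV_g^q\to0$ almost surely, uniformly
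in $k$, $q$ and $\eps\ge T^{-A}$. It is enough to consider integer $A$.

{\it The means.} Put $\bar S_g=\mathbb EV_g^1\in[0,1]$, a function of $T$ and $\eps$.
Since the blocks are exchangeable, all ordered pairs $b\ne b'$ contribute equally
to it. Hence
\be
  0\le\bar S_g-\mathbb EV_g^q\le2q/(m-1).   \label{adj}
\ee
Consider one such pair and $h,h'\in\Sigma$. Replacing $Z_b$ by $h^{-1}Z_b$ and
$Z_{b'}$ by $h'Z_{b'}$ does not alter the joint law of the blocks. It does not alter
any $\tilde n_i$ either, since these are summed over all of $G$. But it turns
$\tilde w_{ij}(g)$ into $\tilde w_{ij}(hgh')$ for $i$ in $b$ and $j$ in $b'$.
Therefore
\be
  \bar S_{hgh'}(\eps)=\bar S_g(\eps)\qquad\mbox{for all }\eps.   \label{exact}
\ee

{\it Conclusion.} Take $q=\lceil\theta/L\rceil+1=o(m)$. Two indices with
$|t_i-t_j|\ge\theta$ lie in different blocks. Two indices whose block numbers
differ by at least $q$ have $|t_i-t_j|\ge\theta$. Lemma 1, eq.~(\ref{most}) and
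$\delta T^A\to0$ therefore give, for the best offset,
\[
  V_g^q-o(1)\le S_g\le V_g^1+o(1)
\]
uniformly in $\eps\ge T^{-A}$. By concentration and eq.~(\ref{adj}), both sides equal
$\bar S_g+o(1)$. Now eq.~(\ref{t1}) follows from eq.~(\ref{exact}).

Next, $\lambda T\sum_gV_g^1$ equals the number of surrogate points minus the
contribution of the pairs within a block. By eq.~(\ref{cover}), for $\eps\ge T^{-a}$
this contribution is at most
\[
  2\lambda L|G|\sum_i1/\tilde n_i\le2\lambda L|G|\,{\cal N}({\rm supp}\,\mu,T^{-a})
  \le T^{aD+o(1)}=o(T).
\]
This proves eq.~(\ref{t3}).

Finally let $g\notin\Sigma$. Since $g\mu\perp\mu$, there is a set $E$ with $\mu(E)=1$
and $\mu(g^{-1}E)=0$. Choose a compact set $E_\eta\subset E\setminus g^{-1}E$ of
measure greater than $1-\eta$. It has positive distance from $gE_\eta$. By the
ergodic theorem, and the law of large numbers for the sampling times, eventually
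fewer than $\eta N$ data points lie outside $E_\eta$. After they are deleted, all
$w_{ij}(g)$ vanish for $2\eps\le{\rm dist}(E_\eta,gE_\eta)$. So $S_g\le2\kappa\eta$ on
these scales, by Lemma 1. Letting $\eta\to0$ along a sequence proves
eq.~(\ref{t2}).\eop

By Lemma 1, eq.~(\ref{law}) remains true if all data carry errors of size
$o(\eps_T)$ and if $o(N)$ of them are replaced by arbitrary points. In particular
it holds for every initial point on the stable manifold of a $\mu$-typical point.
Such initial points form a set of positive volume \cite{ps2}, and for them no
transient has to be discarded.

Quasiperiodic attractors can be treated along with chaotic ones by taking
$\eps_T=1/\log T$ and $\theta=(\log T)^2$. Let $\mu_N$ be the empirical measure and
$W_1$ the transport distance. By eq.~(\ref{cover}), the function
$\Phi(y)=\sum_iw(|x_i-y|/\eps)/n_i$ has Lipschitz constant at most $13^d/\eps$, and
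$S_g=\int\Phi\,d(g\mu_N)+O(\theta\eps^{-d}/T)$ almost surely. Hence $S\to1$, and
\[
  |S_g-S_1|\le2\cdot13^d\,W_1(\mu_N,\mu)/\eps+o(1),\qquad g\in\Sigma .
\]
The proof of eq.~(\ref{t2}) used only ergodicity. So eq.~(\ref{law}) holds for every
ergodic measure with $W_1(\mu_N,\mu)=o(1/\log T)$ almost surely, for instance on
smooth tori with Diophantine frequencies.

\medskip
We now compare the theorem with the methods of sec.~1. Two of our examples use
the following flow. Let $J$ be the cat map of the two-torus, and let $F_0$
generate its suspension with unit roof on the three-manifold $M_0$. Fix a point
$p=(u_0,0)$, and let $r$ be the distance from $p$ in the local suspension
coordinates $(u,s)$. Choose a smooth $\chi\ge0$, supported in $(1/2,2)$ and equal to
1 on $[0.9,1.1]$, with $\sum_{k\in\mathbb Z}\chi(2^kr)=1$. Slow down the flow by a
factor $v$ which is smooth and positive away from $p$, and near $p$ is given by
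\be
  v=\sum_{k\ge1}\ell_k\,8^{-k}\chi(2^kr),\qquad
  1\le\ell_k\le k^2,\quad\sum_k1/\ell_k<\infty .   \label{slow}
\ee
The second derivatives of the $k$-th term are $O(k^22^{-k})$. Thus $F=vF_0$ is
$C^2$, with $F(p)=0$ and $DF(p)=0$. It preserves $\mu\propto\vol/v$. This measure is
finite, since the shell $2^{-k-1}\le r\le2^{-k}$ has mass
$O(1/\ell_k+1/\ell_{k+1})$. The time change preserves ergodicity and multiplies the
Lyapunov exponents by $\int v\,d\mu>0$. Being absolutely continuous, $\mu$ is
therefore a hyperbolic SRB measure \cite{ly}.

\medskip\noindent
(a) {\it There is a hyperbolic SRB measure with $g\notin\Sigma$ for which the
original ratio, evaluated at $N=\infty$, tends to $1$ as $\eps\to0$.}

Take $\ell_k=k^2$, embed $M_0$ in Euclidean space, and let $g$ exchange the factors
of $M=M_0\times M_0$. Let $V$ be a smooth vector field on $M_0$ with $V(p)=0$ and
$DV(p)=-{\rm Id}$. The system
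\be
  \dot x=F(x)+|y-p|^2V(x),\qquad \dot y=F(y)+|x-p|^2V(y)
\ee
is equivariant and preserves $\mu\times\delta_p$. The three transverse exponents
equal $-\int|x-p|^2d\mu<0$. So this is a hyperbolic SRB measure, and it differs
from its image $\delta_p\times\mu$.

Put $P(\eps)=\mu\{|x-p|<\eps\}$ and $n=\log_2(1/\eps)$. The $k$-th shell has mass of
order $k^{-2}$. Hence $P(\eps)$ is of order $1/n$, while
$P(3\eps)-P(\eps/2)=O(n^{-2})$. The cross correlation integral lies between
$P(\eps/2)^2$ and $P(\eps)^2$. The auto correlation integral lies between
$P(\eps/2)^2$ and $P(3\eps)^2+R$, where $R$ accounts for the pairs with
$|x-p|\ge2\eps$. For such an $x$ in the $k$-th shell, the $\eps$-ball has mass
$O(\eps^38^kk^{-2})$. Thus
\[
  R=O\Big(\eps^3\sum_{k\le n+O(1)}8^kk^{-4}\Big)=O(n^{-4}),
\]
and $r_g(\eps)=1+O(1/n)$. The asymmetry shows up in $r_g$ only at intermediate
scales, whereas $\rho_g\to0$ by the theorem.

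\medskip\noindent
(b) {\it For every positive cutoff $\eta(T)\to0$ there is a hyperbolic SRB measure
with $g\in\Sigma$ such that, almost surely,
\be
  \limsup_{T\to\infty}\
  |\langle\phi\rangle-\langle\phi\circ g\rangle|\,/\,\eta(T)=\infty   \label{det}
\ee
for every continuous $\phi$ with $\phi(p)\ne\phi(gp)$.}

This is a smooth hyperbolic instance of the absence of a rate in the ergodic
theorem \cite{krengel}. Take $M=M_0$, $g(u,s)=(-u,s)$ and $p\ne gp$. If $\iota$ is any
embedding of $M_0$, then $g$ is orthogonal in the embedding
$x\mapsto(\iota(x),\iota(gx))$. Use a $g$-invariant factor $v$ which has the form
(\ref{slow}) near both $p$ and $gp$. Then $g\mu=\mu$. Choose integers
$1\le k_1<k_2<\dots$ such that $\eta(T)\le j^{-3}$ for $T\ge2^{k_j}$. Put
$\ell_{k_j}=j^2$, and $\ell_k=k^2$ for all other $k$.

For $k=k_j$, let $Q_j$ be a square of side $\beta=2^{-k}/100$ in the torus, aligned
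with the eigendirections of $J$ and centered at distance $2^{-k}$ from $u_0$. An
orbit through $Q_j\times\{0\}$ has speed $j^28^{-k}$ for $|s|\le\beta$. It therefore
stays near $p$ for a time $\Delta_j=4^k/(50j^2)$.

We estimate how soon this happens. Let $\gamma>1$ be the expanding eigenvalue of
$J$. The product of the two eigencoordinates of a nonzero lattice vector is
bounded away from zero. Hence the rectangle $J^{-n}Q_j$, lifted to the plane, meets
$O(1+\beta^2\gamma^n)$ lattice translates of $Q_j$, each in an area of at most
$\beta^2\gamma^{-n}$. Thus
\[
  \vol(Q_j\cap J^{-n}Q_j)=O(\beta^2\gamma^{-n}+\beta^4).
\]
The number of visits to $Q_j$ in $4^k$ iterations has mean $10^{-4}$ and, by this
bound, a bounded second moment. So the first hitting time $\tau_j$ satisfies
$\tau_j\le4^{k_j}$ with probability bounded away from zero. The event
$\liminf\tau_j/4^{k_j}<\infty$ therefore has positive probability. It is invariant
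under $J$ because $\tau_j\to\infty$ almost surely, and so it has probability one.

The return time of the flow to $s=0$ is integrable. Almost surely, for infinitely
many $j$, there is thus a stay of length $\Delta_j$ which ends before time
$C4^{k_j}$. For large $j$ its second half contains at least $\lambda\Delta_j/4$
sampling times, by the Borel--Cantelli lemma. At these times
$\psi=\phi-\phi\circ g$ is close to $\psi(p)\ne0$. Hence
$|\sum_{t_i<T}\psi(x_i)|\ge c\Delta_j$ when $T$ is either the midpoint or the end of
the stay. As $2^{k_j}\le\Delta_j/2\le T\le C4^{k_j}$ for large $j$, we get
$|\langle\psi\rangle|\ge c'j^{-2}\ge c'j\,\eta(T)$. This proves eq.~(\ref{det}).

Transport distances between $\mu_N$ and $g\mu_N$, and Gaussian kernel distances of
fixed width, are bounded below by a multiple of $|\langle\psi\rangle|$ for a suitable
$\phi$. Like detectives, they exceed the cutoff at arbitrarily late times although
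the attractor is symmetric. A cutoff which does not tend to zero, on the other
hand, overlooks sufficiently weak asymmetries. We make no claim about cutoffs
which are themselves estimated from the data.

\medskip\noindent
(c) {\it No continuous rule works if a vanishing exponent is admitted.}

Let $M$ be the three-torus with coordinates $(u,\omega)$, and let
$g(u,\omega)=(u,\omega+1/2)$. A continuous rule is a sequence of continuous
functions $R_N:M^N\to[0,1]$ which should tend to 1 in probability if $g\in\Sigma$
and to 0 otherwise. An example is $\min(1,|G|S_g)$ at a preset scale. Suppose that
$R_N\to0$ in probability for the SRB measure of every asymmetric Axiom A
attractor of an analytic equivariant diffeomorphism. We show that the rule then
fails for
\be
  f_\alpha(u,\omega)=(Ju,\omega+\alpha)
\ee
for a residual set of $\alpha$. For irrational $\alpha$, volume is an ergodic and
symmetric SRB measure of $f_\alpha$, with one vanishing exponent.

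Let $E_N(\alpha)$ be the mean of $R_N$ over orbits of $f_\alpha$ with uniformly
distributed initial point. It is continuous in $\alpha$. Let $\alpha$ be a reduced
fraction with odd denominator $q$. For any $\omega_0$, the equivariant
diffeomorphism
\[
  (u,\omega)\mapsto
  \Big(Ju,\ \omega+\alpha-\frac{\sin4\pi q(\omega-\omega_0)}{8\pi q}\Big)
\]
has the Axiom A attractor $\{\omega\in\omega_0+q^{-1}\mathbb Z\}$, on which it agrees
with $f_\alpha$. Since $q$ is odd, this attractor is disjoint from its image under
$g$. Averaging over $\omega_0$ gives $E_N(\alpha)\to0$. Such $\alpha$ are dense, so
each of the open sets
\[
  \{\alpha:\ E_N(\alpha)<1/n\mbox{ for some }N\ge n\}
\]
is dense. By Baire's theorem, $\liminf E_N(\alpha)=0$ for a residual set of
irrational $\alpha$, although $g\in\Sigma$ there. This is a smooth counterpart of the
impossibility result in \cite{ryabko}.

\section{Conclusion}

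We have shown that cross correlation sums, once they are normalized point by
point, determine the symmetry group of every ergodic hyperbolic SRB measure from
a single typical orbit. The cutoff is the constant $1/2$. Neither a correlation
time nor the size of the asymmetry has to be known, and conjugate attractors may
touch or overlap. The reason is that the sums test for mutual singularity at
small scales, while $o(N)$ points spent in transients or laminar phases can change
them only by $o(1)$. Examples (a) and (b) show that the original ratio and the
methods with preset cutoffs fall short of this. Example (c) shows that
hyperbolicity cannot simply be dropped.

The theorem is asymptotic. It does not say how long one has to wait, and no
continuous rule can have a waiting time which is uniform over the class. Indeed,
the attractors in example (c) are symmetric for even $q$ and asymmetric for odd
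$q$, both kinds of $\alpha$ are dense, and $E_N(\alpha)$ is continuous. We have made no
numerical tests, and we do not know whether the chaotic attractors of the
oscillator model in \cite{sg} carry hyperbolic SRB measures. Noninvertible maps
and continuous groups are not covered.

\end{document}
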